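\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\oz}{\overline{\zeta}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\oZ}{\overline{Z}{}}
\newcommand{\oG}{\overline{G}{}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
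\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Partial duals via the Heisenberg double]{Partially dualized quasi-Hopf algebras obtained by twisting the Heisenberg double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a left coideal subalgebra in a Hopf algebra $H$ of finite dimension.
K.~Li proved that $(H/B^+H)^\ast\#B$ carries an explicit quasi-Hopf algebra structure, whose representations form the dual of $\Rep(H)$ with respect to $\Rep(B)$.
We give a short proof of this theorem, including the explicit formulas, over an arbitrary field.
Its hypothesis is read as a factorization $W=ZG$ of the canonical element of the Heisenberg double. Then:
1) The comultiplication is a twist by $G$.
2) The associator is a commutator of $G$ and $Z^{-1}$.
3) The dual tensor category is identified by evaluating module functors at the trivial module.
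\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation: Dual tensor categories and partial duals}

Dual tensor categories were introduced in \cite{Ost03,EO04}, and they underlie the notion of categorical Morita equivalence. Their objects are module functors, so it is useful to realize them as categories of representations.

Suppose that $H$ is a finite-dimensional Hopf algebra and $B\subseteq H$ is a left coideal subalgebra. Then the category $\Rep(B)$ of finite-dimensional left $B$-modules is a module category over $\Rep(H)$, studied in \cite{AM07}. Write $C:=H/B^+H$. Li \cite{Li23} realized the dual category $\Rep(H)^\ast_{\Rep(B)}$ by a quasi-Hopf algebra $C^\ast\#B$, the \textit{left partial dual} of $H$. Its operations are expressed through a \textit{partially admissible mapping system}, which consists of maps $\zeta:H\to B$ and $\gamma:C\to H$ as in Definition \ref{def:pams} below. A precursor for Hopf subalgebras is due to Schauenburg \cite{Sch02}.

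The proof in \cite{Li23} first identifies the dual category with a category of relative Hopf bimodules, using \cite{EO04,AM07,Skr07}. It then equips Takeuchi's equivalence \cite{Tak79} with a monoidal structure. Separate long calculations show that the comultiplication is multiplicative, determine the associator and its inverse, and extract the antipodes from dual objects. The theorem is applied to quantum doubles in \cite{HKL25}, and cross products in braided categories, where no associator occurs, are treated by graphical calculus in \cite{Li26}. We know of no other proof of the general statement.

\subsection{The main result and the method}

We prove the following result by combining Theorems \ref{thm:structure} and \ref{thm:equivalence}.

\begin{theorem}[{\cite[Theorem 1.1]{Li23}}]\label{thm:main}
Over any field $\kk$, let $B$ be a left coideal subalgebra of a finite-dimensional Hopf algebra $H$, and let $(\zeta,\gamma^\ast)$ be a partially admissible mapping system for it. Then:
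\begin{itemize}
\item[(1)] The operations in Theorem \ref{thm:structure} make $C^\ast\#B$ a quasi-Hopf algebra;
\item[(2)] $\Rep(C^\ast\#B)$ and $\Rep(H)^\ast_{\Rep(B)}$ are equivalent finite tensor categories.
\end{itemize}
\end{theorem}

We calculate in the Heisenberg double $\Hs=H^\ast\#H$, which contains $C^\ast\#B$. It has a coassociative algebra map $\rho:\Hs\to\Hs\ot\Hs$, and the mapping system factorizes its canonical element as
$$W=ZG,\qquad Z\in B\ot H^\ast,\quad G\in H\ot C^\ast.$$
The comultiplication and the associator turn out to be
$$\bD=G\rho(-)G^{-1}\qquad\text{and}\qquad
\phi=(1\ot G)(Z^{-1}\ot1)(1\ot G^{-1})(Z\ot1).$$
This is the twist of $\rho$ by $G$, so multiplicativity, quasi-coassociativity and the pentagon axiom hold for formal reasons. The point to be proved is that $\bD$ and $\phi$ restrict to $C^\ast\#B$, and this follows by substituting $G=Z^{-1}W$ and comparing tensor factors. The same twist lets $\Rep(C^\ast\#B)$ act on $\Rep(B)$, which gives the equivalence in (2).

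No result of \cite{Li23} is assumed. Hopf bimodules, freeness theorems, reconstruction and dual objects are not used. The only substantial result we quote is the general fact that a finite-dimensional quasi-bialgebra with a preantipode is a quasi-Hopf algebra (Lemma \ref{lem:preantipode}). It is quoted in \cite{Li23} for the same purpose.

The ingredients have the following sources. The statement and its formulas are Li's, as are the identities in Lemma \ref{lem:inverses} and the observation that $C^\ast\#B\subseteq\Hs$. The relations for $W$ are standard \cite{BS93,Kas96,Mil04}, and building canonical elements from factors is familiar from the bicrossed products of Baaj and Skandalis \cite{BS93}. Twisting is due to Drinfeld \cite{Dri89}, and the mixed pentagon identities in Lemma \ref{lem:twist} are those of the two-sided coactions of Hausser and Nill \cite{HN99}. Subsection \ref{sub:evaluation} is a concrete form of the internal Hom method of \cite{Ost03,EO04}. What we add is the description of the partial dual as a twist inside $\Hs$, and the proof that results from it.

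\subsection{Organization of the paper}

Section \ref{sec:2} fixes the notation and establishes the factorization of $W$. The quasi-Hopf algebra is constructed in Section \ref{sec:3}, and its representations are compared with module functors in Section \ref{sec:4}.

\section{Partially admissible mapping systems and the Heisenberg double}\label{sec:2}

We keep $\kk$, $H$, $B$ and $C$ as above. The antipode $S$ of $H$ is bijective, and the antipode of $H^\ast$ is also written $S$. Summation is understood in Sweedler's notation $\Delta(h)=h_{(1)}\ot h_{(2)}$ and in similar expressions. We put $h\hit g:=g_{(1)}\la g_{(2)},h\ra$ for $h\in H$ and $g\in H^\ast$.

\subsection{Preliminaries: Mapping systems and preantipodes}

Let $\pi:H\to C$ be the quotient map. We identify $C^\ast$ with the right coideal subalgebra
\begin{equation}\label{eq:A}
A:=\{f\in H^\ast\mid \la f,bh\ra=\e(b)\la f,h\ra\ \text{ for all }b\in B,\ h\in H\}
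\end{equation}
of $H^\ast$. Thus $\Delta(B)\subseteq H\ot B$ and $\Delta(A)\subseteq A\ot H^\ast$. Fix a basis $\{b_i\}$ of $B$ with dual basis $\{b_i^\ast\}$, and a basis $\{c_j\}$ of $C$ with dual basis $\{f_j\}$ of $A$.

\begin{definition}[{\cite[Definition 2.6]{Li23}}]\label{def:pams}
A partially admissible mapping system $(\zeta,\gamma^\ast)$ is given by linear maps $\zeta:H\to B$ and $\gamma:C\to H$ such that:
\begin{itemize}
\item[(1)] They have convolution inverses $\oz$ and $\og$;
\item[(2)] $\zeta$ is left $B$-linear and $\gamma$ is right $C$-colinear, that is, $\gamma^\ast:H^\ast\to A$ is right $A$-linear;
\item[(3)] $\zeta(1)=1=\gamma\pi(1)$ and $\e\zeta=\e=\e\gamma\pi$;
\item[(4)] $\zeta(h_{(1)})\,\gamma\pi(h_{(2)})=h$ for all $h\in H$.
\end{itemize}
\end{definition}

Such a system is fixed from now on.

\begin{lemma}\label{lem:inverses}
For $b\in B$, $h\in H$, $f\in A$ and $g\in H^\ast$, we have
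\begin{equation}\label{eq:inverses}
\oz(b_{(1)}h)\,b_{(2)}=\e(b)\oz(h)\qquad\text{and}\qquad
f_{(1)}\,\og^\ast(gf_{(2)})=\la f,1\ra\og^\ast(g).
\end{equation}
Moreover, $\kappa:=\oz\circ S^{-1}:H\to B$ is right $B$-linear.
\end{lemma}

\begin{proof}
View both sides of the first equation as functions of $h$, and convolve them with $\zeta$ on the right. Both become $\e(b)\e(h)1$, because $b_{(2)}\zeta(h_{(2)})=\zeta(b_{(2)}h_{(2)})$. For the second equation, convolve with $\gamma^\ast$ on the left and use $\gamma^\ast(g_{(1)})f_{(1)}=\gamma^\ast(g_{(1)}f_{(1)})$. Finally, the first equation gives
\[
\kappa(h)b=\oz\big(b_{(2)}S^{-1}(b_{(1)})S^{-1}(h)\big)\,b_{(3)}
=\oz\big(S^{-1}(b)S^{-1}(h)\big)=\kappa(hb).\qedhere
\]
\end{proof}

For a quasi-bialgebra $(K,\bD,\be,\phi)$ we follow \cite{Dri89}, so that $\phi$ conjugates $(\bD\ot\id)\bD$ into $(\id\ot\bD)\bD$. Write $\bD(p)=p_{[1]}\ot p_{[2]}$ and $\phi=\phi^1\ot\phi^2\ot\phi^3$. A \textit{preantipode} \cite{Sar17} is a linear map $T:K\to K$ such that, for all $p,q\in K$,
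\begin{equation}\label{eq:preantipode}
T(p_{[1]}q)\,p_{[2]}=\be(p)T(q)=p_{[1]}\,T(qp_{[2]})
\qquad\text{and}\qquad \phi^1T(\phi^2)\phi^3=1.
\end{equation}

\begin{lemma}[Schauenburg, Saracco]\label{lem:preantipode}
A finite-dimensional quasi-bialgebra with a preantipode $T$ is a quasi-Hopf algebra. For each of its antipodes $(\bS,\alpha,\beta)$, the map $\bS$ is bijective and $T=\beta\bS(-)\alpha$.
\end{lemma}

The first assertion is \cite[Proposition 1.2]{Sar21}, which rests on \cite[Theorem 3.1]{Sch04}. The formula for $T$ is \cite[Theorems 5 and 6]{Sar17}, and the bijectivity is proved in \cite{BC03}.

\subsection{Factorization of the canonical element}

The \textit{Heisenberg double} $\Hs=H^\ast\#H$ is the vector space $H^\ast\ot H$, with $g\ot h$ written $gh$. It contains $H^\ast$ and $H$ as subalgebras, and its multiplication is determined by
$$hg=(h_{(1)}\hit g)\,h_{(2)}=g_{(1)}\la g_{(2)},h_{(1)}\ra h_{(2)}.$$
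Hence $AH$ and $H^\ast B$ are subalgebras, and so is
$$K:=AB=C^\ast\#B.$$
Define a linear form $\tau$ on $\Hs$ by $\tau(gh):=\la g,1\ra\e(h)$. It restricts to the counits of $H$ and $H^\ast$, and
\begin{equation}\label{eq:tau}
\tau(gyh)=\tau(g)\tau(y)\tau(h),\qquad \tau(hg)=\la g,h\ra
\qquad(g\in H^\ast,\ y\in\Hs,\ h\in H).
\end{equation}
By \eqref{eq:A} we have $\la f,b\ra=\tau(f)\tau(b)$ for $f\in A$ and $b\in B$. Thus $\tau$ is multiplicative on $K$.

We call the factors of a tensor its \textit{legs}. A symbol such as $W_{1,3}$ denotes $W$ placed in legs $1$ and $3$. We shall repeatedly use that tensor products of subspaces may be intersected leg by leg.

Pairing the second leg with elements of $H$ identifies the algebra $H\ot H^\ast$ with the convolution algebra $\End_\kk(H)$. The \textit{canonical element} $W=\sum_l h_l\ot h_l^\ast$, formed with dual bases, corresponds to $\id_H$. So $W^{-1}=(S\ot\id)(W)$ and $(\Delta\ot\id)(W)=W_{1,3}W_{2,3}$.

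\begin{lemma}\label{lem:W}
For $g\in H^\ast$ and $h\in H$, the following hold in $\Hs\ot\Hs$:
\begin{equation}\label{eq:W}
W(g\ot1)=\Delta(g)W\qquad\text{and}\qquad W\Delta(h)=(1\ot h)W.
\end{equation}
\end{lemma}

\begin{proof}
Pairing the second leg with elements of $H$ shows that
$$\sum_l\la g,h_{l(1)}\ra h_{l(2)}\ot h_l^\ast=\sum_l h_l\ot gh_l^\ast
\qquad\text{and}\qquad
\sum_l h_l\ot(h\hit h_l^\ast)=\sum_l h_lh\ot h_l^\ast.$$
Therefore $W(g\ot1)=\sum_l g_{(1)}h_l\ot g_{(2)}h_l^\ast$ and $(1\ot h)W=\sum_l h_lh_{(1)}\ot h_l^\ast h_{(2)}$.
\end{proof}

Let $Z$ and $G$ be the elements corresponding to $\zeta$ and $\gamma\pi$:
\begin{align*}
Z&:=(\zeta\ot\id)(W)=\sum_i b_i\ot\zeta^\ast(b_i^\ast)\in B\ot H^\ast,\\
G&:=(\id\ot\gamma^\ast)(W)=\sum_j\gamma(c_j)\ot f_j\in H\ot A.
\end{align*}
Their inverses $Z^{-1}=\oZ^1\ot\oZ^2$ and $G^{-1}=\oG^1\ot\oG^2$ are given by the same formulas with $\oz$ and $\og$.

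\begin{lemma}\label{lem:factor}
We have $W=ZG$. Applying $\tau$ to either leg of $Z^{\pm1}$ or $G^{\pm1}$ gives $1$. Moreover,
\begin{equation}\label{eq:slice}
(\zeta\ot\id)(G)=(\id\ot\gamma^\ast)(Z)=(\kappa\ot\id)(G^{-1})=1\ot1.
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions restate Definition \ref{def:pams} (4) and (3). Apply $\zeta\ot\id$ and $\id\ot\gamma^\ast$ to $W=ZG$, and apply $\kappa\ot\id$ to $W^{-1}=G^{-1}Z^{-1}$. The linearity of these three maps over $B$ or $A$ gives
$$Z=Z\cdot(\zeta\ot\id)(G),\qquad G=(\id\ot\gamma^\ast)(Z)\cdot G,\qquad Z^{-1}=(\kappa\ot\id)(G^{-1})\cdot Z^{-1}.$$
Cancelling the invertible factors proves \eqref{eq:slice}.
\end{proof}

\section{The left partial dual as a twist}\label{sec:3}

\subsection{The quasi-Hopf algebra structure}

The following operations are those of \cite[Theorem 3.1]{Li23}, with $f\#b$ written $fb$.

\begin{theorem}\label{thm:structure}
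The algebra $K=C^\ast\#B$ is a quasi-Hopf algebra with the following structures, where $f\in A$ and $b\in B$:
\begin{itemize}
\item[(1)] The comultiplication is the algebra map $\bD$ with
\begin{equation}\label{eq:DeltaLi}
\bD(f)=\sum_i f_{(1)}b_i\ot\gamma^\ast[f_{(2)}\zeta^\ast(b_i^\ast)],\qquad
\bD(b)=\sum_j\zeta[\gamma(c_j)b_{(1)}]\ot f_jb_{(2)}.
\end{equation}
\item[(2)] The counit is $\be(fb)=\la f,1\ra\e(b)$.
\item[(3)] The associator and its inverse are
\begin{align}
\phi&=\sum_{i,j}b_i\ot b_j\,\og^\ast\big[S^{-1}\big(\oz^\ast(b_i^\ast)_{(1)}\big)\big]
\ot\og^\ast\big[S^{-1}\big(\oz^\ast(b_j^\ast)\,\oz^\ast(b_i^\ast)_{(2)}\big)\big],\label{eq:phiLi}\\
\phi^{-1}&=\sum_{i,j}\zeta[\gamma(c_i)\gamma(c_j)_{(1)}]\ot f_i\,\zeta[\gamma(c_j)_{(2)}]\ot f_j.\label{eq:phiinvLi}
\end{align}
\item[(4)] Every antipode $(\bS,\alpha,\beta)$ satisfies $\beta\bS(-)\alpha=T$, where
\begin{equation}\label{eq:TLi}
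T(fb)=\sum_i b_i\,\og^\ast\big[f\,(b\hit\oz^\ast(b_i^\ast))\big].
\end{equation}
If $\upsilon:=T(1)$ is invertible, then $(T(-)\upsilon^{-1},\upsilon,1)$ and $(\upsilon^{-1}T(-),1,\upsilon)$ are antipodes.
\end{itemize}
\end{theorem}

\subsection{Proofs of Theorem \ref{thm:structure} (1) and (2): The comultiplication and the counit}

Define $\rho:\Hs\to\Hs\ot\Hs$ by $\rho(gh):=gh_{(1)}\ot h_{(2)}$. It is coassociative. By \eqref{eq:W} we have $\rho(gh)=W^{-1}\Delta(g)(1\ot h)W$, and the commutation rule of $\Hs$ shows that $\rho$ is an algebra map. We define an algebra map $\bD:\Hs\to\Hs\ot\Hs$ by
\begin{equation}\label{eq:Delta}
\bD(gh):=G\,\rho(gh)\,G^{-1}=Z^{-1}\,\Delta(g)(1\ot h)\,Z,
\end{equation}
where the second equality comes from $G=Z^{-1}W$. For $f\in A$ and $b\in B$, the two expressions give
\begin{align*}
\bD(f)&=G(f\ot1)G^{-1}=Z^{-1}\Delta(f)Z\ \in\ (\Hs\ot A)\cap(K\ot H^\ast)=K\ot A,\\
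\bD(b)&=G\Delta(b)G^{-1}=Z^{-1}(1\ot b)Z\ \in\ (H\ot K)\cap(B\ot\Hs)=B\ot K.
\end{align*}
Hence $\bD$ restricts to an algebra map $K\to K\ot K$.

Apply $\id\ot\gamma^\ast$ to $Z\bD(f)=\Delta(f)Z$, and apply $\zeta\ot\id$ to $\bD(b)G=G\Delta(b)$. By \eqref{eq:slice}, the left sides become $\bD(f)$ and $\bD(b)$. This proves \eqref{eq:DeltaLi}.

We know that $\be=\tau|_K$ is an algebra map. For $p\in K$, all second legs in the first expression \eqref{eq:Delta} for $\bD(p)$ lie in $K$. So Lemma \ref{lem:factor} gives $(\id\ot\be)\bD(p)=p$. Likewise all first legs in the second expression lie in $K$, and $(\be\ot\id)\bD(p)=p$. \qed

\subsection{Proof of Theorem \ref{thm:structure}(3): The associator}

A block of indices will indicate that $\rho$ has been applied to a leg. For example, $G_{12,3}=(\rho\ot\id)(G)$, $G_{1,23}=(\id\ot\rho)(G)$ and $G_{12,34}=(\rho\ot\rho)(G)$. Longer blocks are unambiguous because $\rho$ is coassociative. Define
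\begin{equation}\label{eq:defphi}
\phi:=G_{2,3}\,G_{1,23}\,G_{12,3}^{-1}\,G_{1,2}^{-1}
\qquad\text{and}\qquad
\psi:=G_{2,3}\,G_{12,3}^{-1}.
\end{equation}
The element $\psi$ will supply the module functor structures in Section \ref{sec:4}. The next lemma holds for any twist of a coassociative algebra map.

\begin{lemma}\label{lem:twist}
For all $y\in\Hs$,
\begin{equation}\label{eq:intertwine}
\phi\cdot(\bD\ot\id)\bD(y)=(\id\ot\bD)\bD(y)\cdot\phi,\qquad
\psi\cdot(\rho\ot\id)\bD(y)=(\id\ot\bD)\rho(y)\cdot\psi.
\end{equation}
Furthermore,
\begin{align}
(1\ot\phi)\,(\id\ot\bD\ot\id)(\phi)\,(\phi\ot1)&=(\id\ot\id\ot\bD)(\phi)\,(\bD\ot\id\ot\id)(\phi),\label{eq:P1}\\
(1\ot\phi)\,(\id\ot\bD\ot\id)(\psi)\,(\psi\ot1)&=(\id\ot\id\ot\bD)(\psi)\,(\rho\ot\id\ot\id)(\phi),\label{eq:P2}\\
(1\ot\psi)\,(\id\ot\rho\ot\id)(\psi)&=(\rho\ot\id\ot\id)(\psi).\label{eq:P3}
\end{align}
\end{lemma}

\begin{proof}
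The four iterated coproducts in \eqref{eq:intertwine} are, in order, the conjugates of $(\rho\ot\id)\rho(y)$ by $G_{1,2}G_{12,3}$, $G_{2,3}G_{1,23}$, $G_{12,3}$ and $G_{2,3}$. This proves \eqref{eq:intertwine}.

Applying $\bD$ to leg $i$ amounts to splitting the index $i$ in two and conjugating by $G_{i,i+1}$. Substitute \eqref{eq:defphi} and cancel adjacent factors, noting that $G_{1,2}$ commutes with $G_{3,4}$. Both sides of \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P3} then become, respectively,
\[
G_{3,4}G_{2,34}G_{1,234}\,G_{123,4}^{-1}G_{12,3}^{-1}G_{1,2}^{-1},\qquad
G_{3,4}G_{2,34}\,G_{123,4}^{-1}G_{12,3}^{-1},\qquad
G_{3,4}\,G_{123,4}^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:legs}
We have $\psi\in H\ot B\ot A$ and $\phi\in B\ot K\ot A$, and
\begin{equation}\label{eq:commutator}
\phi=G_{2,3}\,Z_{1,2}^{-1}\,G_{2,3}^{-1}\,Z_{1,2}=(\id\ot\bD)(G)\,\psi\,G_{1,2}^{-1}.
\end{equation}
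Applying $\tau$ to any leg of $\phi$, or to an outer leg of $\psi$, gives $1\ot1$. Applying it to the middle leg of $\psi$ gives $G^{-1}$.
\end{lemma}

\begin{proof}
Since $G\in H\ot A$, we have $G_{12,3}=(\Delta\ot\id)(G)$, and so $\psi\in H\ot H\ot A$. On the other hand, $G=Z^{-1}W$ and $(\Delta\ot\id)(W)=W_{1,3}W_{2,3}$ give
$$\psi=Z_{2,3}^{-1}\,W_{1,3}^{-1}\,(\Delta\ot\id)(Z)\in H\ot B\ot H^\ast.$$
Hence $\psi\in H\ot B\ot A$.

Next, $G_{1,23}=G_{1,2}$ because $\rho(f)=f\ot1$ for $f\in A$, and $G_{12,3}=W_{1,2}^{-1}G_{2,3}W_{1,2}$ by \eqref{eq:W}. Substituting these into \eqref{eq:defphi} and using $GW^{-1}=Z^{-1}$ gives the first expression in \eqref{eq:commutator}. The second follows from $(\id\ot\bD)(G)=G_{2,3}G_{1,23}G_{2,3}^{-1}$. The first expression lies in $B\ot\Hs\ot A$ and the second in $H\ot K\ot A$. So $\phi\in B\ot K\ot A$.

The values of $\tau$ on $\psi$ follow from \eqref{eq:defphi} and Lemma \ref{lem:factor}. For the outer legs of $\phi$, use the first expression in \eqref{eq:commutator}. For the middle leg, the second expression gives $G\cdot G^{-1}\cdot1$.
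\end{proof}

The inverses of $\psi$ and $\phi$ lie in the same finite-dimensional subalgebras. Thus $(K,\bD,\be,\phi)$ is a quasi-bialgebra, and it remains to derive the formulas for $\phi^{\pm1}$.

Apply $\zeta$ to the middle leg of $\psi^{-1}G_{2,3}=G_{12,3}$, and apply $\kappa$ to the middle leg of $G_{2,3}^{-1}\psi=G_{12,3}^{-1}$. By \eqref{eq:slice},
$$\psi^{-1}=\sum_j\gamma(c_j)_{(1)}\ot\zeta[\gamma(c_j)_{(2)}]\ot f_j,\qquad
\psi=\sum_j\og(c_j)_{(1)}\ot\kappa[\og(c_j)_{(2)}]\ot f_j.$$
In the same way, apply $\zeta$ and $\kappa$ respectively to the first legs of
$$\phi^{-1}\,(\id\ot\bD)(G)=G_{1,2}\,\psi^{-1}\qquad\text{and}\qquad
(\id\ot\bD)(G^{-1})\,\phi=\psi\,G_{1,2}^{-1}.$$
This gives \eqref{eq:phiinvLi} and
$$\phi=\sum_{i,j}\kappa[\og(c_j)_{(1)}\og(c_i)]\ot\kappa[\og(c_j)_{(2)}]\,f_i\ot f_j.$$
Put $\xi_i:=S^{-1}(\oz^\ast(b_i^\ast))$. Since $\kappa(h)=\sum_i\la\xi_i,h\ra b_i$ and $\og^\ast(g)=\sum_j\la g,\og(c_j)\ra f_j$, the last formula reads
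$\phi=\sum_{i,j}b_i\ot b_j\,\og^\ast(\xi_{i(2)})\ot\og^\ast(\xi_{i(1)}\xi_j)$.
This is \eqref{eq:phiLi}, because $S^{-1}$ reverses products and coproducts. \qed

\subsection{Proof of Theorem \ref{thm:structure}(4): The antipodes}

For $y\in\Hs$, put $\theta(y):=\oZ^1\tau(y\oZ^2)$ and $\theta'(y):=\tau(\oG^1y)\oG^2$. By \eqref{eq:tau},
$$\theta(gh)=\tau(g)\,\oz(h)\qquad\text{and}\qquad\theta'(gh)=\og^\ast(g)\,\tau(h)
\qquad(g\in H^\ast,\ h\in H).$$
Define $T:K\to K$ by
\begin{equation}\label{eq:T}
T(q):=\oZ^1\,\tau(\oG^1q\oZ^2)\,\oG^2=\theta(\oG^1q)\,\oG^2=\oZ^1\,\theta'(q\oZ^2).
\end{equation}
The last expression is \eqref{eq:TLi}. We check that $T$ is a preantipode.

Let $p=fb\in K$. For $f'\in A$, $b'\in B$, $h\in H$ and $g\in H^\ast$, the equations \eqref{eq:inverses} and \eqref{eq:A} give
\begin{align*}
\theta(fb_{(1)}f'h)\,b_{(2)}&=\tau(f)\la f',b_{(1)}\ra\,\oz(b_{(2)}h)\,b_{(3)}
=\tau(f)\la f',b\ra\,\oz(h)=\be(p)\,\theta(f'h),\\
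f_{(1)}\,\theta'(gb'f_{(2)}b)&=f_{(1)}\,\og^\ast(gf_{(2)})\la f_{(3)},b'\ra\tau(b)
=\og^\ast(g)\la f,b'\ra\tau(b)=\be(p)\,\theta'(gb').
\end{align*}
For $q\in K$ we have $\oG^1q\in AH$ and $q\oZ^2\in H^\ast B$, so these may be substituted for $f'h$ and $gb'$. By \eqref{eq:Delta}, we also have $G^{-1}\bD(p)=(fb_{(1)}\ot b_{(2)})G^{-1}$ and $\bD(p)Z^{-1}=Z^{-1}(f_{(1)}\ot f_{(2)}b)$. Therefore
\begin{align*}
T(p_{[1]}q)\,p_{[2]}&=\theta(\oG^1p_{[1]}q)\,\oG^2p_{[2]}=\theta(fb_{(1)}\oG^1q)\,b_{(2)}\oG^2=\be(p)T(q),\\
p_{[1]}\,T(qp_{[2]})&=p_{[1]}\oZ^1\,\theta'(qp_{[2]}\oZ^2)=\oZ^1f_{(1)}\,\theta'(q\oZ^2f_{(2)}b)=\be(p)T(q).
\end{align*}

By \eqref{eq:T}, the element $\phi^1T(\phi^2)\phi^3$ is the image of $G_{2,3}^{-1}\,\phi\,Z_{1,2}^{-1}$ under the map $y\ot y'\ot y''\mapsto y\tau(y')y''$. The commutator formula \eqref{eq:commutator} says that $G_{2,3}^{-1}\,\phi\,Z_{1,2}^{-1}=Z_{1,2}^{-1}G_{2,3}^{-1}$. Hence
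$$\phi^1T(\phi^2)\phi^3=\oZ^1\,\tau(\oZ^2\oG^1)\,\oG^2=\oZ^1\tau(\oZ^2)\,\tau(\oG^1)\oG^2=1.$$

So \eqref{eq:preantipode} holds. By Lemma \ref{lem:preantipode}, $K$ is a quasi-Hopf algebra and $T=\beta\bS(-)\alpha$ for every antipode. If $\upsilon=\beta\alpha$ is invertible, then so are $\alpha$ and $\beta$, since $\dim K<\infty$. For any invertible $u\in K$, the triple $(u\bS(-)u^{-1},u\alpha,\beta u^{-1})$ is again an antipode. The choices $u=\beta$ and $u=\alpha^{-1}$ give the two antipodes in (4). \qed

\begin{remark}\upshape
One cannot replace Lemma \ref{lem:preantipode} by inverting $\upsilon$. Let $H=\kk S_3$ and $B=\kk\la\sigma\ra$, where $\sigma$ is a transposition, and let $r$ be a $3$-cycle. For $a\in\la\sigma\ra$ and $w\in\{1,r,\sigma r^2\}$, put $\zeta(aw)=a$ and $\gamma\pi(aw)=w$. This is a partially admissible mapping system. If $p_w$ is the characteristic function of the coset $\la\sigma\ra w$, then
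$$\upsilon=\sum_j\oz[\og(c_j)]f_j=p_1+\sigma p_r+p_{r^2}=p_1+p_{r^2}\sigma+p_{r^2}.$$
Thus $p_r\upsilon=0$, and the invertibility conjectured at the end of \cite[Subsection 4.4]{Li23} fails in general. Transversals of this kind already appear in the work of Cowtan and Majid \cite{CM22}, who call the resulting antipodes not regular.
\end{remark}

\section{The dual tensor category}\label{sec:4}

In this section $X,X',X''\in\Rep(H)$ and $Y\in\Rep(B)$. The algebra $B$ acts on $X\ot Y$ through $\Delta|_B=\rho|_B$. We suppress the associativity and unit constraints of vector spaces.

An object of $\D:=\Rep(H)^\ast_{\Rep(B)}$ is a right exact linear endofunctor $F$ of $\Rep(B)$, together with natural isomorphisms $s_{X,Y}:F(X\ot Y)\to X\ot F(Y)$ satisfying
\begin{equation}\label{eq:modfun}
s_{X\ot X',Y}=(\id_X\ot s_{X',Y})\,s_{X,X'\ot Y}\qquad\text{and}\qquad s_{\kk,Y}=\id.
\end{equation}
A morphism $t:(F,s)\to(F',s')$ is a natural transformation with
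\begin{equation}\label{eq:modnat}
s'_{X,Y}\,t_{X\ot Y}=(\id_X\ot t_Y)\,s_{X,Y}.
\end{equation}
As in \cite{Li23}, the tensor product is reversed composition: $F\ot F':=F'\circ F$, with structure $s'_{X,F(Y)}\,F'(s_{X,Y})$.

\subsection{Module functors defined by representations of the partial dual}

Let $V\in\Rep(K)$. Since $\bD(B)\subseteq B\ot K$, the space $F_V(Y):=Y\ot V$ is a $B$-module through $\bD$. Clearly $F_V$ is an exact functor.

\begin{proposition}\label{prop:Theta}
The assignment $V\mapsto F_V$ is a monoidal functor $\Theta:\Rep(K)\to\D$. The module structure of $F_V$ and the monoidal structure of $\Theta$ are the actions
$$\psi:(X\ot Y)\ot V\to X\ot(Y\ot V)\qquad\text{and}\qquad
\phi:(Y\ot V)\ot V'\to Y\ot(V\ot V').$$
\end{proposition}

\begin{proof}
These actions are defined by Lemma \ref{lem:legs}. They are natural and bijective, and they are $B$-linear by \eqref{eq:intertwine}. Equation \eqref{eq:P3} is the first condition in \eqref{eq:modfun}. Equation \eqref{eq:P2} is the condition \eqref{eq:modnat} for $\phi:F_V\ot F_{V'}\to F_{V\ot V'}$. Equation \eqref{eq:P1} is the associativity axiom for a monoidal functor. The counit axiom and the values of $\tau$ in Lemma \ref{lem:legs} give the second condition in \eqref{eq:modfun}, the equality $F_\kk=\id$ in $\D$, and the unit axioms for $\Theta$.
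\end{proof}

\subsection{Evaluation at the trivial module}\label{sub:evaluation}

Let $(F,s)\in\D$. Put $V:=F(\kk)$ and $s_X:=s_{X,\kk}:F(X)\to X\ot V$. Every $B$-linear map $u:X\to X'$ between $H$-modules induces a $B$-linear map
$$\widehat u:=s_{X'}\,F(u)\,s_X^{-1}:X\ot V\to X'\ot V.$$
This construction preserves composition. The naturality of $s$ and \eqref{eq:modfun} give
\begin{equation}\label{eq:hat}
\widehat u=u\ot\id_V\ \text{ if $u$ is $H$-linear},\qquad\text{and}\qquad
\widehat{\id_{X''}\ot u}=\id_{X''}\ot\widehat u.
\end{equation}
Now $A$ is a left $H$-module algebra through $\hit$, and $e:=\tau|_A:A\to\kk$ is $B$-linear by \eqref{eq:A}. Define
$$\mu:=\widehat e:A\ot V\to V.$$

\begin{lemma}\label{lem:E}
The map $\mu$ extends the $B$-action on $V$ to a $K$-action. This defines a functor $E:\D\to\Rep(K)$, $F\mapsto F(\kk)$, with $E\circ\Theta=\id$.
\end{lemma}

\begin{proof}
The multiplication $m$ and the unit $\eta$ of $A$ are $H$-linear, and they satisfy $em=e(\id_A\ot e)$ and $e\eta=\id$. So \eqref{eq:hat} shows that $\mu$ is an associative and unital action. Its $B$-linearity says that $b(fv)=(b_{(1)}\hit f)(b_{(2)}v)$, which is the defining relation of $K$. For a morphism $t$ in $\D$, the map $t_\kk$ commutes with $\mu$ by naturality and \eqref{eq:modnat}.

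For $F=F_V$, the $B$-module $F(\kk)$ is $V$ by the counit axiom, and $s_X$ is the action of $G^{-1}$ by Lemma \ref{lem:legs}. Hence
\[
\mu(f\ot v)=(e\ot\id)\big(G(f\ot v)\big)=\sum_j\la f,\gamma(c_j)\ra f_jv=\gamma^\ast(f)v=fv,
\]
because $\gamma^\ast$ is right $A$-linear and unital.
\end{proof}

\begin{proposition}\label{prop:ff}
The functor $E$ is fully faithful.
\end{proposition}

\begin{proof}
\textbf{Step 1: $\mu$ determines every $\widehat u$.}
Identify $X'\ot H^\ast$ with $\Hom_\kk(H,X')$. Then $k\in H$ acts by $(k\varphi)(h)=k_{(1)}\varphi(hk_{(2)})$, and $X'\ot A$ consists of the maps with $\varphi(bh)=\e(b)\varphi(h)$ for all $b\in B$. For a $B$-linear map $u:X\to X'$, define
$$u^\flat(x)(h):=S(h_{(1)})\,u(h_{(2)}x)\qquad(x\in X,\ h\in H).$$
The antipode axioms show that $u^\flat$ is $H$-linear and, since $u$ is $B$-linear, that it takes values in $X'\ot A$. Setting $h=1$ gives $u=(\id\ot e)\,u^\flat$. Hence \eqref{eq:hat} yields
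\begin{equation}\label{eq:flat}
\widehat u=(\id_{X'}\ot\mu)\,(u^\flat\ot\id_V).
\end{equation}

\textbf{Step 2: $H$ is a projective generator of $\Rep(B)$.}
The $B$-linear map $\zeta$ is onto $B$, so $H$ is a generator. The maps $\zeta_j(h):=\zeta(h_{(1)})\la f_j,h_{(2)}\ra$ are $B$-linear by \eqref{eq:A}, and $h=\sum_j\zeta_j(h)\gamma(c_j)$ by Definition \ref{def:pams}(4). So $H$ is projective by the dual basis lemma.

\textbf{Step 3: Extension of morphisms.}
Let $(F,s),(F',s')\in\D$, and let $t_0:F(\kk)\to F'(\kk)$ be $K$-linear. We show that there is exactly one morphism $t$ with $t_\kk=t_0$. On an $H$-module $X$, equation \eqref{eq:modnat} forces
$$t_X:=(s'_X)^{-1}(\id_X\ot t_0)\,s_X.$$
By \eqref{eq:flat}, these maps satisfy $t_{X'}F(u)=F'(u)\,t_X$ for every $B$-linear map $u:X\to X'$.

For arbitrary $Y$, Step 2 provides an exact sequence $H^{\oplus m}\to H^{\oplus n}\xrightarrow{p}Y\to0$ in $\Rep(B)$. By right exactness, there is a unique $t_Y$ with $t_YF(p)=F'(p)\,t_{H^{\oplus n}}$. If $Y$ is an $H$-module, it agrees with the map already defined. Every $B$-linear map $q:H^{\oplus l}\to Y$ factors through $p$, so $t_YF(q)=F'(q)\,t_{H^{\oplus l}}$. It follows that $t_Y$ is independent of $p$ and natural in $Y$.

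Finally, \eqref{eq:modnat} holds when $Y$ is an $H$-module, by \eqref{eq:modfun} and the definition of $t_{X\ot Y}$ and $t_Y$. For arbitrary $Y$, it follows by composing with the epimorphism $F(\id_X\ot p)$.
\end{proof}

\subsection{The reconstruction theorem}

\begin{theorem}\label{thm:equivalence}
The functor
$$\Theta:\Rep(C^\ast\#B)\to\Rep(H)^\ast_{\Rep(B)},\qquad V\mapsto-\ot V,$$
is an equivalence of finite tensor categories, with quasi-inverse $F\mapsto F(\kk)$.
\end{theorem}

\begin{proof}
The functor $E$ is fully faithful by Proposition \ref{prop:ff}, and $E\circ\Theta=\id$ by Lemma \ref{lem:E}. So $E$ and $\Theta$ are mutually quasi-inverse linear equivalences, and $\Theta$ is monoidal by Proposition \ref{prop:Theta}. Since $K$ is a finite-dimensional quasi-Hopf algebra with bijective antipode, $\Rep(K)$ is a finite tensor category, and hence so is $\D$.
\end{proof}

Together with Theorem \ref{thm:structure}, this proves Theorem \ref{thm:main}.

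\end{document}
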